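\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The primes of Gonz\'alez and Planas-Vilanova]
{Minimal generating sets of the prime ideals of Gonz\'alez and
Planas-Vilanova: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13E15, 13H05, 13J05, 14H50}
\keywords{Power series ring, prime ideal, minimal generating set,
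sparse polynomial}

\begin{abstract}
For every $n\geq 3$, Gonz\'alez and Planas-Vilanova have given $n$ explicit
polynomials that minimally generate the prime ideal of a certain algebroid
space curve in characteristic zero. We give a short, self-contained proof of
their theorem, for the same polynomials. A monomial change of variables reduces
the construction of the generators to two equations in one variable. Both are
solved using the fact that a non-zero polynomial with $N$ terms cannot vanish
to order $N$ at $1$. Generation and minimality then follow together by setting
one variable equal to zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Bbbk$ be a field of characteristic zero and let $R=\Bbbk\ps{x,y,z}$.
By a theorem of J.~Herzog \cite{herzog}, three elements suffice to generate the
ideal of a monomial space curve. In 1974, T.T.~Moh \cite{moh1} showed that no
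such bound survives once a second term is added to one coordinate of the
parametrization, and in \cite{moh2} he found the exact number of generators of
his primes. Accounts of this work can be found in the book of J.~Sally
\cite{sally} and in \cite[Section~1]{gp}, which also describes an unpublished
variant due to J.~Maurer. Mehta, Saha and Sengupta \cite{mss} later obtained
polynomial generators for Moh's primes by an iterative procedure. Very recently,
A.~Phogat \cite{phogat} has proved that the number of generators of primes is
unbounded in every regular local ring of dimension at least three. In residue
characteristic zero his argument relies on Moh's theorem.

L.~Gonz\'alez and F.~Planas-Vilanova \cite{gp} study the homomorphism of
$\Bbbk$-algebras $\rho:R\to\Bbbk\ps{t}$ given by
\begin{equation}\label{eq-rho}
\rho(x)=t^a(1+t^q),\qquad \rho(y)=t^{a+1},\qquad \rho(z)=t^{a+2},
\end{equation}
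where $n\geq 3$, $a=n(n-1)/2$ and $q=2\lfloor (n+1)/2\rfloor-1$. Their main
theorem exhibits a minimal generating set $f_1,\ldots,f_n$ of $\ker(\rho)$,
together with its leading forms and the linear systems that give the remaining
coefficients. Theirs is the only earlier proof known to us. It stratifies the
semigroup $\langle a,a+1,a+2\rangle$ by means of \cite{ggp}. It then determines,
case by case, all the leading forms of small weight in $\ker(\rho)$, using the
non-vanishing of binomial determinants \cite{gv}, and lifts them in eight
separate lemmas. Minimality is deduced from an extension
\cite[Theorem~3.2]{gp1} of a theorem of Moh, and generation from a comparison
of lengths.

Here we prove the whole of that theorem using only linear algebra and
Nakayama's lemma. The argument has three ingredients. The first is a monomial
change of variables under which the curve has the equations $v^q=w-1$ and
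$s=(w-1)^{\lfloor n/2\rfloor}$. This makes the semigroup unnecessary and turns
the construction of the $f_k$ into two equations in $\Bbbk[w]$. The second is
the classical lemma of Haj\'os \cite{hajos} on multiple roots of sparse
polynomials, which solves both equations. The third is reduction modulo $z$,
which takes the $f_k$ to generators of a monomial ideal $J$. Since $J$ visibly
needs $n$ generators, we never have to determine which leading forms occur in
$\ker(\rho)$.

The polynomials $f_k$, the ideal $J$ and the idea of proving generation from
the colength of $J$ are all due to Gonz\'alez and Planas-Vilanova
\cite[Sections~2 and~7]{gp}. Bounding a number of generators from below by
passing to a monomial quotient is a standard device; it is applied to another
family of primes in \cite[Section~2]{phogat}. Our contribution is the reduction
to one variable, the uniform solution given by Lemma~\ref{lem-split}, and the
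observation that $J$ already yields minimality. No result of the papers above
is assumed.

\section{Statement of the main result and plan of the proof}

We begin with the notation needed to write down the generators.

\begin{notation}
Fix $n\geq 3$, let $a$, $q$ and $\rho$ be as in \eqref{eq-rho}, and put
$m=\lfloor n/2\rfloor$. Thus $q=n$ for $n$ odd and $q=n-1$ for $n$ even, and in
both cases
\[
a=mq,\qquad q=2n-2m-1.
\]
Give $x,y,z$ the weights $a,a+1,a+2$. The \emph{$\sigma$-leading form}
$f^\sigma$ of a non-zero $f\in R$ is the sum of its terms of least weight, and
its \emph{tail} is $f^\tau=f-f^\sigma$. We write $[i,j]$ for the set of
integers $l$ with $i\leq l\leq j$.
\end{notation}

\begin{notation}
In the ring $\Bbbk[x,y^{\pm1},z^{\pm1}]$ put
\[
s=y^2/z,\qquad v=z/y,\qquad w=xz/y^2,\qquad u=w-1.
\]
Then $x=sw$, $y=sv$, $z=sv^2$, and
\begin{equation}\label{eq-mon}
s^dv^ew^i=x^i\,y^{2d-e-2i}\,z^{e-d+i}\quad\text{has weight }ad+e.
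\end{equation}
Let $\Pi_N$ be the $N$-dimensional space of polynomials of degree less than $N$
in $\Bbbk[w]=\Bbbk[u]$; in particular $\Pi_0=0$. Note that the coefficient of
$u^l$ in $w^i$ is $\binom{i}{l}$.
\end{notation}

The next definition is \cite[Definition~2.3]{gp} written in these variables;
the two are compared in Remark~\ref{rem-compare}. Theorem~\ref{thm-solve} will
show that equations \eqref{eq-I} and \eqref{eq-II} have exactly one solution
each.

\begin{definition}\label{def-f}
\underline{Suppose that $n\geq 5$.}

\medskip\noindent
$\bullet$ For $1\leq k\leq n-3$, put $h=\lceil k/2\rceil$, $b=m-h$ and
$c=n-k-2$. Then
\begin{equation}\label{eq-ineq}
1\leq b\leq c\leq 2b,
\end{equation}
because $k\leq 2m-2$, $c-b=\lfloor (n-3)/2\rfloor-\lfloor k/2\rfloor$ and
$2b-c=(2m+1-n)+(k+1-2h)$. The set $G=\{0\}\cup[b+1,m-1]$ has $h$ elements. Let
\[
A=\sum_{i=c}^{c+h}(-1)^{c+h-i}\Delta_iw^i,\quad\text{where}\quad
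\Delta_i=\det\left(\binom{j}{l}\right)_{j\in[c,c+h]\setminus\{i\},\ l\in G},
\]
with rows and columns in increasing order. Let
$(B,C,D,E)\in\Pi_b\times w^{c+1}\Pi_h\times\Pi_{b+1}\times\Pi_{c-b}$ be the
solution of
\begin{equation}\label{eq-I}
A+uB+u^m(C+uD+u^{m+1}E)=0.
\end{equation}
Set $g_k=s^{n-1}v^{k+1}A$ and
\begin{equation}\label{eq-fI}
f_k=s^{n-1}v^{k+1}\bigl(A+v^qB+s(C+v^qD+sv^qE)\bigr).
\end{equation}

\medskip\noindent
$\bullet$ For $k=n-2$, set
\begin{align*}
g_k&=(xz-y^2)^m, & f_k&=g_k-xy^{n-1}+yz^{n-1} &&\text{if $n$ is odd},\\
g_k&=y^{n-3}(xz-y^2), & f_k&=g_k-z^{n-1} &&\text{if $n$ is even}.
\end{align*}

\medskip\noindent
$\bullet$ For $k=n-1+\eps$ with $\eps\in\{0,1\}$, put
$\gamma=n+1-q-\eps\in\{0,1,2\}$. Let
$(C,D,E)\in w^{\lfloor\gamma/2\rfloor}\Pi_m\times w^\gamma\Pi_{q-m-1}
\times\Pi_\gamma$ be the solution of
\begin{equation}\label{eq-II}
C+u^m(D+uE)=(w^{n-\eps}-1)/u.
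\end{equation}
Set $g_k=s^{n-1}v^{q+\eps}u^{m-1}$ and
\begin{equation}\label{eq-fII}
f_k=g_k-x^{n-\eps}y^\eps+s^nv^{q+\eps}\bigl(C+s(D+v^qE)\bigr).
\end{equation}

\medskip\noindent
\underline{Suppose that $n=3$ or $n=4$.} The $f_k$ are listed below, and $g_k$
is the binomial in parentheses.
\begin{align*}
n=3:\quad f_1&=(xz-y^2)-xy^2+yz^2,\\
f_2&=(x^3-yz)-3xyz+z^3-x^2yz+xz^3,\\
f_3&=(x^2y-z^2)-y^2z-xz^2;\\[1ex]
n=4:\quad f_1&=(xy^2-x^2z)+yz^2+x^2y^2-2xyz^2+z^4,\\
f_2&=(xyz-y^3)-z^3,\\
f_3&=(xz^2-y^2z)-x^3y+x^2z^2+xy^2z+y^4,\\
f_4&=(x^4-z^3)-4x^2yz+2y^2z^2-xy^2z^2+yz^4.
\end{align*}
\end{definition}

\begin{maintheorem}[Gonz\'alez and Planas-Vilanova \cite{gp}]
For every $n\geq 3$, the elements $f_1,\ldots,f_n$ belong to $\Bbbk[x,y,z]$ and
form a minimal generating set of the prime ideal $\ker(\rho)$. For each $k$ one
has $f_k^\sigma=g_k$, and the coefficients of $f_k^\tau$ are obtained from at
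most four square linear systems, each of size at most $n$ and each with a unique
solution.
\end{maintheorem}

The proof takes three steps. In Section~\ref{sec-solve} we solve \eqref{eq-I}
and \eqref{eq-II} and split them into linear systems. In
Section~\ref{sec-kernel} we check that each $f_k$ is a polynomial in
$\ker(\rho)$ with $\sigma$-leading form $g_k$. In Section~\ref{sec-proof} we
reduce modulo $z$ and conclude. The last section contains examples and the
comparison with the formulas of \cite{gp}.

\section{Solving the two equations in one variable}\label{sec-solve}

The hypothesis on the characteristic is used only in the following lemma of
Haj\'os \cite{hajos}. We recall its usual proof (see also
\cite[Lemma~1]{mattarei}).

\begin{lemma}\label{lem-hajos}
Let $N\geq0$. If $F\in\Bbbk[w]$ is a linear combination of at most $N$ powers
of $w$ and is divisible by $u^N$, then $F=0$.
\end{lemma}

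\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Suppose that $N\geq1$
and $F\neq0$. After dividing by a power of $w$, we may assume that $F$ has a
non-zero constant term. Then $F'$ has at most $N-1$ terms and is divisible by
$u^{N-1}$, so $F'=0$. Hence $F$ is a non-zero constant, which is not divisible
by $u$.
\end{proof}

\begin{lemma}\label{lem-split}
Let $0\leq\beta\leq\alpha$, $\eta\geq1$ and $N\geq\alpha+\eta$. Then
\[
\Pi_N=w^\alpha\Pi_\eta\oplus u\Pi_\beta\oplus u^{\beta+\eta}\Pi_{N-\beta-\eta}.
\]
\end{lemma}

\begin{proof}
The three spaces lie in $\Pi_N$ and their dimensions add up to $N$, so it
suffices to show that the sum is direct. Suppose that
$w^\alpha X+uY+u^{\beta+\eta}Z=0$, with $X\in\Pi_\eta$, $Y\in\Pi_\beta$ and
$Z\in\Bbbk[w]$. Setting $w=1$ shows that $X=uX_1$ with $X_1\in\Pi_{\eta-1}$.
Then $w^\alpha X_1+Y$ has at most $\beta+\eta-1$ terms and is divisible by
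$u^{\beta+\eta-1}$, so it is zero by Lemma~\ref{lem-hajos}. As
$\deg Y<\alpha$, we get $X_1=Y=0$, and then $Z=0$.
\end{proof}

The first step consists of four applications of this decomposition.

\begin{theorem}\label{thm-solve}
Let $n\geq5$.
\begin{itemize}
\item[(1)] For $1\leq k\leq n-3$, we have $\Delta_c\neq0$, and \eqref{eq-I} has
exactly one solution.
\item[(2)] For $\eps\in\{0,1\}$, equation \eqref{eq-II} has exactly one solution.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Since $b\leq c$ and $b+h=m$, Lemma~\ref{lem-split} gives
\begin{align}
\Pi_{c+h+1}&=w^{c+1}\Pi_h\oplus u\Pi_b\oplus u^m\Pi_{c-b+1},\label{eq-d1}\\
\Pi_{c+h+1}&=w^{c+1}\Pi_h\oplus u\Pi_{b+1}\oplus u^{m+1}\Pi_{c-b}.\label{eq-d2}
\end{align}
The space $U=u\Pi_b\oplus u^m\Pi_{c-b+1}$ consists of the elements of
$\Pi_{c+h+1}$ in which the coefficient of $u^l$ is zero for all $l\in G$. By
\eqref{eq-d1}, no non-trivial combination of $w^{c+1},\ldots,w^{c+h}$ lies in
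$U$. This says that the matrix defining $\Delta_c$ has independent rows, so
$\Delta_c\neq0$.

The coefficient of $u^l$ in $A$ is $\sum_i(-1)^{c+h-i}\binom{i}{l}\Delta_i$.
For $l\in G$ this is the Laplace expansion of a determinant with a repeated
column. Hence $A\in U$, and $A=-uB-u^mQ$ for unique $B\in\Pi_b$ and
$Q\in\Bbbk[w]$. Equation \eqref{eq-I} forces this value of $B$ and then reads
$Q=C+uD+u^{m+1}E$. As $Q\in\Pi_{c+h+1}$, there is exactly one solution by
\eqref{eq-d2}.

(2) We have $q-m-1\geq1$ and $\gamma+(q-m-1)=n-\eps-m$. So
Lemma~\ref{lem-split} gives
\[
\Pi_{n-\eps}=w^{\lfloor\gamma/2\rfloor}\Pi_m\oplus u^m\Pi_{n-\eps-m},\qquad
\Pi_{n-\eps-m}=w^\gamma\Pi_{q-m-1}\oplus u\Pi_\gamma.
\]
The right-hand side of \eqref{eq-II} lies in $\Pi_{n-\eps}$, and the claim
follows.
\end{proof}

\begin{corollary}\label{cor-systems}
Each of \eqref{eq-I} and \eqref{eq-II} is solved by at most four successive
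square linear systems with invertible matrices of size at most $m$.
\end{corollary}

\begin{proof}
Compare the coefficients of $u^l$ on both sides. In \eqref{eq-I} the equations
with $l\in G$ or $l>2m+c-b$ read $0=0$, and so do those of \eqref{eq-II} with
$l\geq n-\eps$. Group the remaining ones as follows.
\[
\begin{array}{c|c|c|c}
\text{equation}&\text{values of }l&\text{new unknown}&\text{size}\\ \hline
\eqref{eq-I}&[1,b]&B&b\\
&\{m\}\cup[m+b+2,2m]&C&h\\
&[m+1,m+b+1]&D&b+1\\
&[2m+1,2m+c-b]&E&c-b\\ \hline
\eqref{eq-II}&[0,m-1]&C&m\\
&\{m\}\cup[m+\gamma+1,n-\eps-1]&D&q-m-1\\
&[m+1,m+\gamma]&E&\gamma
\end{array}
\]
Each group involves only its new unknown and the earlier ones. The last column,
whose entries are at most $m$, is both the number of equations in the group and
the number of coefficients of the new unknown. So the full system is block
triangular with square diagonal blocks. It has a unique solution by
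Theorem~\ref{thm-solve}, hence every diagonal block is invertible.
\end{proof}

\section{Checking that the generators lie in the kernel}\label{sec-kernel}

The second step translates the solutions back to the variables $x,y,z$.

\begin{theorem}\label{thm-kernel}
Let $n\geq3$ and $1\leq k\leq n$. Then $f_k\in\Bbbk[x,y,z]$, $f_k^\sigma=g_k$
and $\rho(f_k)=0$.
\end{theorem}

\begin{proof}
Suppose that $n\geq5$. By \eqref{eq-mon}, an expression $s^dv^eF$ with
$F\in\Bbbk[w]$ is a polynomial in $x,y,z$ provided that every exponent $i$ of
$w$ in $F$ satisfies $d-e\leq i\leq\lfloor d-e/2\rfloor$. The following table
lists these expressions, first for \eqref{eq-fI} and then for \eqref{eq-fII}.
Together with \eqref{eq-ineq} and $0\leq\gamma\leq2$, it shows that the
condition always holds.
\begin{equation}\label{eq-table}
\begin{array}{c|c|c|c|c}
F&(d,e)&d-e&\text{range of }i&\lfloor d-e/2\rfloor\\ \hline
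A&(n-1,k+1)&c&[c,c+h]&c+h\\
B&(n-1,k+1+q)&<0&[0,b-1]&b-1\\
C&(n,k+1)&c+1&[c+1,c+h]&c+h+1\\
D&(n,k+1+q)&<0&[0,b]&b\\
E&(n+1,k+1+q)&\leq0&[0,c-b-1]&b+1\\ \hline
u^{m-1}&(n-1,q+\eps)&\gamma-2&[0,m-1]&m-1\\
C&(n,q+\eps)&\gamma-1&\lfloor\gamma/2\rfloor+[0,m-1]&m\\
D&(n+1,q+\eps)&\gamma&[\gamma,n-m-1-\eps]&m+1\\
E&(n+1,2q+\eps)&<0&[0,\gamma-1]&\gamma
\end{array}
\end{equation}
Hence all the $f_k$ are polynomials. Note also that
\begin{equation}\label{eq-fmid}
f_{n-2}=
\begin{cases}
y^{n-1}(u^m-sw+sv^q)&\text{if $n$ is odd},\\
y^{n-1}(u-v^q)&\text{if $n$ is even}.
\end{cases}
\end{equation}
Each $g_k$ is non-zero; for $k\leq n-3$ this is because $\Delta_c\neq0$. The
weights of $s$ and $v$ are positive and that of $w$ is zero. In \eqref{eq-fII},
the weight of $x^{n-\eps}y^\eps=s^nv^\eps w^{n-\eps}$ exceeds that of $g_k$ by
$a-q>0$. Therefore $f_k^\sigma=g_k$ for all $k$.

The formulas \eqref{eq-rho} also define a homomorphism
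$\Bbbk[x,y^{\pm1},z^{\pm1}]\to\Bbbk[t^{\pm1}]$, still denoted by $\rho$. It
sends $s,v,u$ to $t^a,t,t^q$. Since $a=mq$, we obtain
\[
\rho(v^q)=\rho(u),\qquad \rho(s)=\rho(u^m).
\]
Replacing $v^q$ by $u$ and $s$ by $u^m$ turns the parenthesis in \eqref{eq-fI}
into the left-hand side of \eqref{eq-I}, and both parentheses in
\eqref{eq-fmid} into $0$. In \eqref{eq-fII} we have $\rho(g_k)=\rho(s^nv^\eps)$,
so $f_k$ has the same image as
\[
s^nv^\eps\bigl(1-w^{n-\eps}+u\,(C+u^m(D+uE))\bigr),
\]
which is zero by \eqref{eq-II}. Thus $\rho(f_k)=0$ for all $k$.

Suppose now that $n=3$ or $n=4$. The equality $f_k^\sigma=g_k$ is clear from
the weights. Let $r$ be the weight of $g_k$. Writing $u$ for $t^3$ and $w$ for
$1+t^3$, the series $t^{-r}\rho(f_k)$ are, in order,
\begin{align*}
n=3:\quad&u-uw+u^2,\qquad w^3-1-3uw+u^2(1-w^2)+u^3w,\\
&w^2-1-u(1+w);\\
n=4:\quad&w-w^2+u+u^2(w-u)^2,\qquad w-1-u,\\
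&u-uw^3+u^2(w^2+w+1),\qquad w^4-1-4uw^2+2u^2-u^4w+u^5.
\end{align*}
All of them vanish because $w=1+u$.
\end{proof}

\section{Proof of the main result: reduction modulo
\texorpdfstring{$z$}{z}}\label{sec-proof}

Let $S=R/zR=\Bbbk\ps{x,y}$, let $\mfn=(x,y)S$, and write $\bar f$ for the image
of $f\in R$ in $S$. Consider the monomial ideal
\[
J=y^2\mfn^{n-3}+(x^n,x^{n-1}y)S.
\]
It is generated by $x^n$, $x^{n-1}y$ and the monomials $x^{n-k-2}y^{k+1}$ with
$1\leq k\leq n-2$. None of these $n$ monomials divides another, so $J$ cannot
be generated by fewer than $n$ elements. Exactly $a+2$ monomials of $S$ lie
outside $J$: the $a$ monomials of degree at most $n-2$, together with $x^{n-1}$
and $x^{n-2}y$.

\begin{lemma}\label{lem-J}
The elements $\bar f_1,\ldots,\bar f_n$ generate $J$.
\end{lemma}

\begin{proof}
Suppose that $n\geq5$. By \eqref{eq-mon}, the image in $S$ of a polynomial
$s^dv^eF$ is zero if $e>d$. Otherwise it is $x^{d-e}y^e$ times the coefficient
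of $w^{d-e}$ in $F$. Every row of \eqref{eq-table} has $e\geq2$, so the rows
with $d\geq n$ contribute elements of $y^2\mfn^{n-2}\subseteq\mfn J$. The row of
$B$ has $e>d$, and the row of $u^{m-1}$ has $e\geq d=n-1$. Therefore, modulo
$\mfn J$,
\begin{align*}
\bar f_k&\equiv\Delta_c\,x^{n-k-2}y^{k+1}&&(1\leq k\leq n-3),\\
\bar f_{n-2}&\equiv\pm y^{n-1},\\
\bar f_{n-1+\eps}&\equiv-x^{n-\eps}y^\eps+\lambda_\eps y^{n-1}&&(\eps=0,1),
\end{align*}
where $\lambda_\eps\in\Bbbk$, and $\Delta_c\neq0$ by Theorem~\ref{thm-solve}.

For $n=3$ the $\bar f_k$ are $-y^2-xy^2$, $x^3$, $x^2y$. For $n=4$ they are
$xy^2+x^2y^2$, $-y^3$, $-x^3y+y^4$, $x^4$. In all cases the $\bar f_k$ lie in
$J$ and span $J/\mfn J$, so they generate $J$ by Nakayama's lemma.
\end{proof}

We come to the third and last step.

\begin{theorem}\label{thm-generate}
For every $n\geq3$, the ideal $\ker(\rho)$ is minimally generated by
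$f_1,\ldots,f_n$.
\end{theorem}

\begin{proof}
Let $I=(f_1,\ldots,f_n)R$, so that $I\subseteq\ker(\rho)$ by
Theorem~\ref{thm-kernel}. Let $p_1,\ldots,p_{a+2}$ be the monomials in $x,y$
outside $J$, and let $M=\sum_j\Bbbk\ps{z}\,p_j\subseteq R$. By
Lemma~\ref{lem-J}, every $f\in R$ can be written as
\[
f=\sum_j\lambda_jp_j+\sum_kr_kf_k+z\tilde f,\qquad
\lambda_j\in\Bbbk,\quad r_k,\tilde f\in R.
\]
Repeat this with $\tilde f$, and so on. The resulting coefficients of the $p_j$
and of the $f_k$ converge $z$-adically, and so $R=M+I$.

Let $K=\Bbbk(\!(t^{a+2})\!)$. The $K$-subspace of $\Bbbk(\!(t)\!)$ spanned by
the $a+2$ elements $\rho(p_j)$ contains $\rho(M)=\rho(R)$. In particular it
contains the $a+2$ powers $\rho(y^i)=t^{(a+1)i}$, $0\leq i\leq a+1$. These are
linearly independent over $K$, because their exponents are distinct modulo
$a+2$. Hence the $\rho(p_j)$ are linearly independent over $K$ too, and $\rho$
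is injective on $M$. Since $R=M+I$ and $I\subseteq\ker(\rho)$, it follows that
$\ker(\rho)=I$.

Finally, any generating set of $I$ maps to a generating set of $J$, so it has
at least $n$ elements.
\end{proof}

The ideal $\ker(\rho)$ is prime because $\Bbbk\ps{t}$ is a domain. The tails of
the $f_k$ are explicit when $n\leq4$ or $k=n-2$, and are given by
Corollary~\ref{cor-systems} otherwise. Together with Theorems~\ref{thm-kernel}
and~\ref{thm-generate}, this completes the proof of the Main Theorem.

\begin{remark}
The same proof works in characteristic $p\geq n-2$. Indeed, the proof of
Lemma~\ref{lem-hajos} is valid when $\deg F<p$. We applied Lemma~\ref{lem-split}
only with $\alpha+\eta\leq n-1$, and hence Lemma~\ref{lem-hajos} only with
$\deg F\leq n-3$.
\end{remark}

\section{Examples and comparison with the original formulas}

\begin{example}\label{ex-5}
Let $n=5$, so that $m=2$ and $q=5$. Substitution in \eqref{eq-I} and
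\eqref{eq-II} shows that their solutions are the following.
\[
\begin{array}{c|c|c|c|c|c}
k&A&B&C&D&E\\ \hline
1&w^3-w^2&-1&-2w^3&6w-1&2\\
2&w^2-w&-1&-w^2&w+1&0\\
4&&&10w-5&w^2+9w&-6\\
5&&&6w-2&w+3&0
\end{array}
\]
By \eqref{eq-mon} we recover the polynomials listed for $n=5$ in \cite{gp}:
\begin{align*}
f_1&=(x^3z-x^2y^2)-yz^3-2x^3y^2+6xyz^3-y^3z^2+2y^5z,\\
f_2&=(x^2yz-xy^3)-z^4-x^2y^3+xz^4+y^2z^3,\\
f_3&=(xz-y^2)^2-xy^4+yz^4,\\
f_4&=(xyz^2-y^3z)-x^5+10xy^3z-5y^5+x^2y^3z+9xy^5-6y^2z^4,\\
f_5&=(xz^3-y^2z^2)-x^4y+6xy^2z^2-2y^4z+xy^4z+3y^6.
\end{align*}
\end{example}

\begin{example}\label{ex-even}
Let $n\geq6$ be even and $k=n-3$, so that $b=c=1$ and $h=m-1$. The matrix
defining $\Delta_m$ is unitriangular, so $A$ is monic of degree $m$. Since $A$
lies in the space $U$ of the proof of Theorem~\ref{thm-solve}, we have
$A=\lambda u+u^m$ with $\lambda=\sum_i(-1)^{m-i}i\Delta_i$. The solution of
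\eqref{eq-I} is then $(B,C,D,E)=(-\lambda,-w^2,w+1,0)$. This gives the closed
formula of \cite{gp}:
\[
f_{n-3}=g_{n-3}-\lambda yz^{n-2}-x^2y^{n-2}+xyz^{n-2}+y^3z^{n-3}.
\]
\end{example}

\begin{remark}\label{rem-compare}
Definition~\ref{def-f} gives exactly the polynomials of
\cite[Definition~2.3]{gp}. This is immediate for $n\leq4$ and for $k=n-2$, and
Examples~\ref{ex-5} and~\ref{ex-even} cover the other cases whose tails are
written out there.

In the remaining cases, \cite{gp} writes $f_k$ as a sum of blocks indexed by an
integer $j$, with a separate formula for each parity. Apart from the monomial
$-x^{n-\eps}y^\eps$, those blocks are the rows of \eqref{eq-table}, in the same
order, expanded by \eqref{eq-mon} with $j=\lfloor d-e/2\rfloor-i$. For instance,
when $k\leq n-3$ the blocks $A,B,C,D,E$ correspond to $j$ in
\[
[0,h],\qquad[0,b-1],\qquad[1,h],\qquad[0,b],\qquad[2b-c+2,b+1].
\]
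The unknowns $\lambda_{l,j}$ of \cite{gp} are thus the coefficients of
$B,C,D,E$ as polynomials in $w$. The binomial linear systems that define them
in \cite[Section~6]{gp} are the groups of equations in
Corollary~\ref{cor-systems}, written out by means of
$w^i=\sum_l\binom{i}{l}u^l$.

One misprint has to be corrected in this comparison. For $n\geq7$ odd and
$k\leq n-3$, the exponent of $z$ in the last sum of $f_k$ appears in
\cite[Definition~2.3]{gp} with $+2j$. It should have $-2j$, in agreement with
the statements of Lemmas~6.2 and~6.3 of that paper.
\end{remark}

\end{document}
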